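\documentclass[12pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\cl}[1]{\langle #1\rangle^{s}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
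\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{The spectral Sullivan conjecture at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a spectrum with an action of $U(n)$ can be rebuilt from its
homotopy orbits by colimits and extensions, and we determine all compact Lie
groups with this property. It follows that the homotopy orbits of any compact
Lie group acting on a finite spectrum have the connective Bousfield class of a
finite spectrum. This proves Levy's conjecture on the Steinberg summands $L(k)$
for all $p$ and $k$. It also extends his theorem on maps out of infinite loop
spaces from $BC_p$ to Borel constructions of every positive chromatic type.
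\end{abstract}

\tableofcontents

\section{Introduction}

The Borel construction of a finite complex is usually infinite dimensional, and
as a source of maps it behaves very differently from a finite complex. Call a
space $Y$ \emph{$A$-null} if the inclusion of constant maps $Y\to\Map(A,Y)$ is
an equivalence. By Miller's solution of the Sullivan conjecture
\cite[Theorem A]{Mil84}, every finite dimensional CW-complex is $BC_p$-null,
while very few are null for the Moore space $S^1/p$. Levy discovered that this
difference disappears for infinite loop spaces, and drew the following
conclusion.

\begin{thm}[{\cite[Theorem 1.1]{Lev25}}]\label{thm:levy}
If $X$ is an infinite loop space and $Y$ is nilpotent, finite dimensional and
$p$-complete, then $\Map(-,Y)$ inverts the natural map
$X\to\coprod_{\pi_0X}B((\pi_1X/\mathrm{tors})^\wedge_p)$.
\end{thm}

Finite dimensionality enters the proof only to ensure that $Y$ is $BC_p$-null.
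In this paper we prove the corresponding theorem for $A$-null targets, where $A$
is any Borel construction of a finite complex whose reduced homology is nonzero
and $p$-power torsion.

For $k\geq1$, let $L^f_{k-1}$ be the finite localization of spectra that kills
the finite $p$-power torsion spectra of type at least $k$. We do not localize
at $p$, so $L_0^fE=E[1/p]$. Put
\[
C^f_{k-1}E=\fib(E\to L^f_{k-1}E),\qquad
E_{k,d}=\cofib(\tau_{\geq d}C^f_{k-1}E\to E).
\]
The homotopy groups of $E_{k,d}$ are those of $E$ below degree $d$, those of
$L^f_{k-1}E$ above degree $d$, and the image of the former in the latter in
degree $d$.

\begin{theorem}\label{thm:sullivan}
Let $G$ be a compact Lie group, $K$ a finite pointed $G$-CW complex, and
$A=EG_+\wedge_GK$. Assume that $\widetilde H_*(A;\ZZ)$ is nonzero and $p$-power
torsion. Let $d$ be least with $\widetilde H_d(A;\ZZ)\neq0$. There is a least
$k$ with $\widetilde{K(k)}_*A\neq0$, and for every spectrum $E$ the map
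\[
\Omega^\infty E\longrightarrow\Omega^\infty E_{k,d}
\]
is the $A$-nullification. That is, its target is $A$-null, and it is inverted by
$\Map(-,Y)$ for every $A$-null space $Y$.
\end{theorem}

Thus, above degree $d$, an $A$-null space sees only the part of an infinite
loop space of height less than $k$. Theorem~\ref{thm:levy} comes from the case
$A=BC_p$, in which $k=d=1$. Every $k\geq1$ occurs; see
Remark~\ref{rem:examples}. As in \cite{Lev25}, there is a consequence for
actions.

\begin{corollary}\label{cor:action}
With $A$, $k$ and $d$ as above, every action of $\Omega^\infty E$ on an $A$-null
space factors canonically through an action of $\Omega^\infty E_{k,d}$.
\end{corollary}

Following Levy, we reduce Theorem~\ref{thm:sullivan} to a stable statement about
a notion of Bousfield \cite[Section 3]{Bou96}.

\begin{definition}
The \emph{connective Bousfield class} $\cl{X}$ of a spectrum $X$ is the smallest
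class of spectra that contains $X$ and is closed under colimits and extensions.
\end{definition}

The stable input to Theorem~\ref{thm:levy} is the equality
$\cl{\Sigma^\infty BC_p}=\cl{\Sigma\Sph/p}$ of \cite[Theorem 1.5]{Lev25}, which
refines an equality of ordinary Bousfield classes announced by Hopkins and
Smith. We extend it to all homotopy orbits of finite spectra.

\begin{theorem}\label{thm:finite}
Let $G$ be a closed subgroup of $U(n)$, and let $Z$ be a finite spectrum with a
$G$-action. Then $F=(\Sigma^\infty_+U(n)\otimes Z)_{hG}$ is a finite spectrum,
and $\cl{Z_{hG}}=\cl{F}$.
\end{theorem}

Write $\SP^m$ for the $m$th symmetric power of the sphere spectrum, and let
$L(k)=\Sigma^{-k}(\SP^{p^k}/\SP^{p^{k-1}})_{(p)}$. The first assertion of the
next theorem is \cite[Conjecture 1.6]{Lev25}.

\begin{theorem}\label{thm:steinberg}
For every prime $p$ and every $k\geq1$, the spectrum $L(k)$ has the connective
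Bousfield class of a finite spectrum of type $k$. This class consists of the
$(2p^k-2-k)$-connective spectra $W$ with $L^f_{k-1}W=0$.
\end{theorem}

Both results come from the case $G=U(n)$ of the following theorem, in which the
spectra are subject to no finiteness or boundedness hypothesis. Let $\Sp^{BG}$
be the category of functors from $BG$ to spectra.

\begin{theorem}\label{thm:groups}
For a compact Lie group $G$, the following are equivalent.
\begin{itemize}
\item[$(a)$] $G$ is connected and $H_*(G;\ZZ)$ is torsion free.
\item[$(b)$] Every $Z\in\Sp^{BG}$ with $Z^{hG}=0$ is zero.
\item[$(c)$] Every $Z\in\Sp^{BG}$ satisfies $\cl{Z_{hG}}=\cl{Z}$.
\item[$(d)$] Every $Z\in\Sp^{BG}$ with $Z_{hG}=0$ is zero.
\end{itemize}
For a prime $p$, let $(b_p)$, $(c_p)$, $(d_p)$ be the same conditions restricted
to objects $Z=X/p$ with $X\in\Sp^{BG}$. Each of them is equivalent to:
\begin{itemize}
\item[$(a_p)$] $\pi_0G$ is a $p$-group and $H_*(G;\ZZ)$ has no $p$-torsion.
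\end{itemize}
\end{theorem}

Levy's equality is the instance of $(c)$ in which $G=U(1)$ and $Z$ is the
cofiber of $\Sigma^\infty_+U(1)\to\Sigma^\infty_+(U(1)/C_p)$. The closest
precedent for $(b)$ is the unipotence theorem of Mathew, Naumann and Noel
\cite[Section 7]{MNN17}, which gives it for $U(n)$ acting on modules over a
complex oriented $\EE_\infty$-ring. See \cite{BCSY22} for related affineness
theorems after chromatic localization. Unipotence is a stronger property than
$(b)$, and it fails over the sphere \cite[Section 6.2]{LMN26}. It asks for
$\Sigma^\infty_+G$ to be built from the trivial action in finitely many steps,
whereas we use infinite colimits.

The main new point is the following construction. For a virtual representation
$\alpha$ of rank zero, take the colimit of the spheres $S^{\alpha\otimes w}$ as
$w$ ranges over $BU$. Each term has trivial $G$-action. On the other hand, $BU$
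is a group, so a change of variables shows that the colimit absorbs
$S^{\alpha\otimes\beta}$ for every virtual representation $\beta$ of rank zero.
Together with the Adams conjecture, this provides enough Thom isomorphisms to
replace a complex orientation. Unlike $MU$, the colimit has the sphere as a
nonequivariant retract, so tensoring with it loses no information.

Our method uses a presentation by homotopy orbits, and it leaves the following
open.

\begin{question}
For a finite group $G$, does every retract of $\Sigma^\infty BG$ have the
connective Bousfield class of a finite spectrum?
\end{question}

\section{Homotopy fixed points and orbits}

In this section we prove the implications $(a)\Rightarrow(b)$ and
$(d)\Rightarrow(a)$ of Theorem~\ref{thm:groups}, together with their mod $p$
versions.

We give $\Sp^{BG}$ the pointwise tensor product, and regard a spectrum as an
object of $\Sp^{BG}$ with trivial action. We write $\map$ and $\map_G$ for
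mapping spectra in $\Sp$ and $\Sp^{BG}$, and put $\Sph[M]=\Sigma^\infty_+M$. The
free object $\Sph[G]$ is compact and corepresents the underlying spectrum
functor $X\mapsto X^u$. The projection formula gives
\begin{equation}\label{eq:untwist}
X\otimes\Sph[G]\simeq X^u\otimes\Sph[G].
\end{equation}

Let $\Loc(X)$ be the localizing subcategory generated by $X$, and put
$\cU_G=\Loc(\Sph)\subseteq\Sp^{BG}$. It contains every spectrum with trivial
action and is closed under tensor products. Restriction to a closed subgroup $H$
carries $\cU_G$ into $\cU_H$. If $Z^{hG}=0$, then $\map_G(X,Z)=0$ for all
$X\in\cU_G$. So we want to show that $\cU_G$ contains the free objects.

Over complex bordism this follows from a standard Koszul argument; compare
\cite[Section 7]{MNN17}.

\begin{lemma}\label{lem:koszul}
If $G$ is connected and $H_*(G;\ZZ)$ has no $p$-torsion, then
$MU_{(p)}\otimes\Sph[G]\in\cU_G$.
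\end{lemma}

\begin{proof}
Put $R=MU_{(p)}$. By Borel's theorem \cite{Bor53}, $H^*(BG;\FF_p)$ is polynomial
on finitely many classes $x_i$ of positive even degree. Hence
$H^*(BG;\ZZ_{(p)})$ is even and torsion free, and there is no obstruction to
lifting $x_i$ to $R^*(BG)$. View the lifts as maps $\Sigma^{-|x_i|}R\to R$ of
$R$-modules in $\Sp^{BG}$, and let $\cK$ be the tensor product over $R$ of their
cofibers. Then $\cK\in\cU_G$.

As $R$ is connective, the lifts are null on underlying modules. So the bottom
cell $R\to\cK^u$ has an $R$-linear retraction. Its adjoint is a map
$\phi\colon\cK\to\map(\Sph[G],R)$ under $R$, whose target is the coinduced
object. Let $C$ be the cofiber of $\phi$. Then $C^u$ is a perfect $R$-module.

The source of $\phi\otimes_R\FF_p$ has homotopy fixed points $\FF_p$, because
the $x_i$ are a regular sequence with quotient $\FF_p$. The target also has
homotopy fixed points $\FF_p$, and the map preserves $1$. Thus
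$(C\otimes_R\FF_p)^{hG}=0$. For connected $G$, the top homotopy group of a
bounded above object is also a homotopy group of its homotopy fixed points.
Therefore $C\otimes_R\FF_p=0$, and Nakayama's lemma, applied to the lowest
homotopy group, gives $C=0$. Finally,
$\map(\Sph[G],R)\simeq\Sigma^{-\dim G}R\otimes\Sph[G]$ by Atiyah duality.
\end{proof}

We next use the nilpotence theorem, in the form that a ring spectrum with no
$MU$-homology is zero \cite[Theorem 1(i)]{DHS88}. It shows that any free
manifold is as good as $G$ itself.

\begin{lemma}\label{lem:nilpotence}
Let $G$ be as in Lemma~\ref{lem:koszul}, and let $M$ be a nonempty closed
manifold with a smooth free $G$-action. Then
$\Sph[G]_{(p)}\in\Loc(\Sph[M]_{(p)})$.
\end{lemma}

\begin{proof}
Since $M$ is a finite free $G$-CW complex, $\Sph[M]$ is compact in $\Sp^{BG}$.
The localization $L$ of $\Sp^{BG}$ with kernel $\Loc(\Sph[M])$ therefore
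preserves colimits, and so commutes with tensoring by spectra. The spectrum
\[
R=(L\Sph[G])^u\simeq\map_G(L\Sph[G],L\Sph[G])
\]
is a ring spectrum under composition.

By Lemma~\ref{lem:koszul}, $MU_{(p)}\otimes\Sph[G]\otimes\Sph[M]$ lies in
$\Loc(\Sph[M])$. By \eqref{eq:untwist}, it has $MU_{(p)}\otimes\Sph[G]$ as a
retract. Hence $MU\otimes R_{(p)}=0$, and so $R_{(p)}=0$. This says that
$\Sph[G]_{(p)}\in\Loc(\Sph[M])$. Now tensor with $\Sph_{(p)}$.
\end{proof}

We come to the key construction. For a space $B$, the $J$-homomorphism assigns
to each $\xi\in K^0(B)=[B,\ZZ\times BU]$ a local system of spheres
$S^\xi\in\Sp^B$. This assignment commutes with pullback and takes sums to tensor
products.

\begin{lemma}\label{lem:shear}
For every $\alpha\in K^0(BG)$ of rank zero, there is an object
$\cP_\alpha\in\cU_G$ with underlying spectrum $\Sph[BU]$ such that
\[
\cP_\alpha\otimes S^{\alpha\beta}\simeq\cP_\alpha
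\]
for every $\beta\in K^0(BG)$ of rank zero.
\end{lemma}

\begin{proof}
Let $\gamma\in K^0(BU)$ be the universal class of rank zero, and form the
external product $\alpha\gamma\in K^0(BG\times BU)$. Let
$q\colon BG\times BU\to BG$ be the projection, let $q_!$ be left Kan extension
along it, and define
\[
\cP_\alpha=q_!S^{\alpha\gamma}.
\]
Equivalently, $\cP_\alpha$ is the colimit of $S^{\alpha\gamma}$ viewed as a
functor $BU\to\Sp^{BG}$. The class $\alpha\gamma$ vanishes on each slice
$BG\times\{w\}$, so every value of this functor is equivalent to $\Sph$. Thus
$\cP_\alpha\in\cU_G$. The class also vanishes on each slice $\{b\}\times BU$, so
$\cP_\alpha^u\simeq\Sph[BU]$.

Represent $\beta$ by a map $BG\to BU$, and consider
\[
s\colon BG\times BU\to BG\times BU,\qquad s(b,w)=(b,w+\beta(b)).
\]
This is an equivalence over $BG$, since $BU$ is grouplike. We have
$s^*(\alpha\gamma)=\alpha\gamma+q^*(\alpha\beta)$. By the projection formula,
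\[
\cP_\alpha\simeq q_!s^*S^{\alpha\gamma}
\simeq q_!(S^{\alpha\gamma}\otimes q^*S^{\alpha\beta})
\simeq\cP_\alpha\otimes S^{\alpha\beta}.\qedhere
\]
\end{proof}

The map $s$ is the shearing map familiar from Mahowald's proof of the Thom
isomorphism \cite{Mah79}. Lemma~\ref{lem:shear} handles decomposable classes in
$K$-theory. For indecomposable classes we use the Adams conjecture
\cite{Qui71}: if $\xi$ is a $K$-theory class on a finite complex, then
$\ell^m(\psi^\ell\xi-\xi)$ has trivial stable spherical fibration for large $m$.

\begin{lemma}\label{lem:periodic}
Let $V$ be the standard representation of $U(n)$. There are an integer $N\geq1$
and a $p$-local object $\cP\in\cU_{U(n)}$ such that $\Sph_{(p)}$ is a retract of
$\cP^u$ and
\[
\cP\otimes S^{NV}\simeq\Sigma^{2nN}\cP.
\]
\end{lemma}

\begin{proof}
Fix $\ell\geq2$ prime to $p$. For every $\xi\in K^0(BU(n))$ we have
\begin{equation}\label{eq:adams}
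(S^{\psi^\ell\xi-\xi})_{(p)}\simeq\Sph_{(p)}.
\end{equation}
Indeed, the left side is classified by a map $BU(n)\to BSL_1(\Sph_{(p)})$. The
target is an infinite loop space whose homotopy groups are finite $p$-groups. So
the map is null on each finite skeleton by the Adams conjecture, and the
$\lim^1$ term vanishes by finiteness.

Let $L_1,\dots,L_n$ be the weights of $V$, put $t_i=L_i-1$, and let $e_j$ be the
$j$th elementary symmetric polynomial in the $t_i$. Then $\ZZ[e_1,\dots,e_n]$ is
a subring of the representation ring, and $e_1=V-n$. Let $I$ be its ideal
$(e_1,\dots,e_n)$. Since $\psi^\ell t_i=(1+t_i)^\ell-1$, the difference
$\psi^\ell e_j-\ell^je_j$ is a sum of homogeneous symmetric polynomials of
degree greater than $j$. So $\psi^\ell-1$ acts on $I/I^2\cong\ZZ^n$ by a
triangular matrix with determinant $N=\prod_{j=1}^n(\ell^j-1)$. Its cokernel is
killed by $N$, and therefore
\[
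N(V-n)=(\psi^\ell\xi-\xi)+\sum_{j=1}^ne_j\beta_j
\]
for some $\xi,\beta_1,\dots,\beta_n\in I$. Take
$\cP=\Sph_{(p)}\otimes\cP_{e_1}\otimes\dots\otimes\cP_{e_n}$. By
\eqref{eq:adams} and Lemma~\ref{lem:shear}, the sphere of each summand on the
right is absorbed by one of the factors of $\cP$.
\end{proof}

\begin{proposition}\label{prop:generate}
If $G$ is connected and $H_*(G;\ZZ)$ has no $p$-torsion, then
$\Sph[G]_{(p)}\in\cU_G$.
\end{proposition}

\begin{proof}
First let $G=U(n)$. Take $\cP$ and $N$ from Lemma~\ref{lem:periodic}, and let
$\Fr_j$ be the $G$-manifold of orthonormal $j$-frames in $V^{\oplus N}$. We show
by induction that $\cP\otimes\Sph[\Fr_j]\in\cU_G$ for $0\leq j\leq nN$. This
holds for $\Fr_0=*$. The map $\Fr_{j+1}\to\Fr_j$ is the unit sphere bundle of a
$G$-vector bundle $\zeta$ with
$\zeta\oplus\CC^j\cong\Fr_j\times V^{\oplus N}$. This gives a cofiber sequence
\[
\Sph[\Fr_{j+1}]\to\Sph[\Fr_j]\to\Sigma^{-2j}\Sph[\Fr_j]\otimes S^{NV}.
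\]
After tensoring with $\cP$, the last term is a suspension of the middle one,
which completes the induction.

The group $G$ acts freely on $\Fr_{nN}$. Since $\cP$ is $p$-local,
Lemma~\ref{lem:nilpotence} gives
\[
\cP\otimes\Sph[G]\in\Loc(\cP\otimes\Sph[\Fr_{nN}])\subseteq\cU_G.
\]
By \eqref{eq:untwist}, this object has $\Sph[G]_{(p)}$ as a retract.

For general $G$, choose an embedding $G\subseteq U(n)$. Restricting the case
just proved gives $\Sph[U(n)]_{(p)}\in\cU_G$. Now apply
Lemma~\ref{lem:nilpotence} with $M=U(n)$.
\end{proof}

\begin{proposition}\label{prop:ab}
In Theorem~\ref{thm:groups}, $(a)$ implies $(b)$, and $(a_p)$ implies $(b_p)$.
\end{proposition}

\begin{proof}
Assume $(a)$. The localizing subcategory of spectra generated by all the
$\Sph_{(p)}$ contains $\QQ$ and every $\Sph/p$, and hence contains $\Sph$. So
Proposition~\ref{prop:generate} gives $\Sph[G]\in\cU_G$, which proves $(b)$.

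In particular $\Sph[U(1)]\in\cU_{U(1)}$, and so $\Sph[U(1)]\in\cU_{C_p}$. In
$\Sp^{BC_p}$ this object is the cofiber of $1-g$ on $\Sph[C_p]$, where $g$ is a
generator. Thus if $Y^{hC_p}=0$, then $1-g$ acts invertibly on $\pi_*Y$. As
$(1-g)^p\in p\,\ZZ[C_p]$, so does $p$.

Now assume $(a_p)$, and let $Z=X/p$ satisfy $Z^{hG}=0$. Choose a chain
$G_0\lhd G_1\lhd\dots\lhd G_r=G$ that starts at the identity component and has
successive quotients $C_p$. Each $Z^{hG_i}$ is killed by $p^2$, and
$Z^{hG_{i+1}}=(Z^{hG_i})^{hC_p}$. By the previous paragraph and descending
induction, $Z^{hG_0}=0$. Proposition~\ref{prop:generate} gives
$\Sph[G_0]/p\in\cU_{G_0}$, so $p$ acts invertibly on $Z$. Hence $Z=0$.
\end{proof}

For the converse we produce non-nilpotent elements in Pontryagin rings. The idea
of detecting torsion in $G$ by the ring $K(2)_*G$ appears in Yagita's work on
homotopy nilpotence \cite{Yag93}. We use three classical facts.

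\begin{enumerate}
\item[(i)] For $h\geq1$, the Pontryagin ring $K(h)_*K(\ZZ,h+1)$ is a union of
finite \'etale $K(h)_*$-algebras, so it has no nonzero nilpotent elements. See
\cite[Section 12]{RW80}, and \cite[Appendix]{JW85} for $p=2$.

\item[(ii)] If $H$ is simple and simply connected and $H_*(H;\ZZ)$ has
$p$-torsion, then the Milnor operation $Q_1$ is nonzero on the mod $p$ reduction
$x_3$ of a generator of $H^3(H;\ZZ)$. Indeed, for $p=2$ these groups are
$\mathrm{Spin}(m)$ with $m\geq7$ and the five exceptional groups, and
$x_3^2\neq0$ in each. For odd $p$ they are $F_4,E_6,E_7,E_8$ at $p=3$ and $E_8$
at $p=5$, and $\beta P^1x_3\neq0$ in each \cite{MT91}.

\item[(iii)] For a space $B$, the map $BP^j(B)\to BP\langle1\rangle^j(B)$ is
onto when $j\leq2p+2$ \cite{Wil75}.
\end{enumerate}

\begin{lemma}\label{lem:nonnilpotent}
If $(a_p)$ fails, then for one of $R=\FF_p$, $K(1)$, $K(2)$, the augmentation
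ideal of $R_*G$ contains a homogeneous element that is not nilpotent.
\end{lemma}

\begin{proof}
If $\pi_0G$ has an element $g\neq1$ of order prime to $p$, take
$g-1\in H_0(G;\FF_p)$. So suppose that $H_*(G;\ZZ)$ has $p$-torsion. As a space,
$G$ is the product of the commutator subgroup $[G_0,G_0]$, a torus and a finite
set. Hence $[G_0,G_0]$ also has $p$-torsion in its homology, and its Pontryagin
ring embeds in that of $G$. We may therefore assume that $G$ is connected and
semisimple.

We claim that for $h=1$ or $h=2$ there are a loop map $f\colon G\to K(\ZZ,h+1)$
and a class $y\in H^j(K(\ZZ,h+1);\FF_p)$ such that $0<j\leq2p^h-2$, the class
$y$ lifts to $BP$-cohomology, and $f^*y\neq0$.

Suppose that $p$ divides $|\pi_1G|$. Every element of the finite group
$H^2(G;\ZZ)\cong\Hom(\pi_1G,\QQ/\ZZ)$ is obtained by looping a composite
$BG\to K(\pi_1G,2)\to K(\QQ/\ZZ,2)\to K(\ZZ,3)$. Let $f$ classify an element not
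divisible by $p$, let $h=1$, and let $y$ be the fundamental class.

Otherwise the universal cover induces a $p$-local equivalence
$B\widetilde G\to BG$, and some simple factor of $\widetilde G$ has $p$-torsion
in its homology. Looping identifies $H^4(B\widetilde G;\ZZ)$ with
$H^3(\widetilde G;\ZZ)$. So by (ii) there is a loop map $f\colon G\to K(\ZZ,3)$
with $f^*Q_1\iota\neq0$, where $\iota$ is the fundamental class. Take $h=2$ and
$y=Q_1\iota$, which has degree $2p+2\leq2p^2-2$. Up to a unit, $y$ is the
reduction of the image of $\iota$ under the $v_1$-Bockstein
$\ZZ_{(p)}\to\Sigma^{2p-1}BP\langle1\rangle$. It lifts to $BP$ by (iii). This
proves the claim.

It follows that $y$ lifts to connective Morava $K$-theory $k(h)$, and that the
lift pulls back nontrivially to $G$. The cofiber of $k(h)\to K(h)$ has homotopy
in degrees at most $-(2p^h-2)$, so $k(h)^j(G)\to K(h)^j(G)$ is injective. Thus
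$f$ is nonzero on reduced $K(h)$-cohomology. By duality there is a homogeneous
$b\in\widetilde{K(h)}_*G$ with $f_*b\neq0$. Since $f_*$ is a ring map, (i) shows
that $b$ is not nilpotent.
\end{proof}

\begin{proposition}\label{prop:da}
In Theorem~\ref{thm:groups}, $(d_p)$ implies $(a_p)$, and $(d)$ implies $(a)$.
\end{proposition}

\begin{proof}
Suppose that $(a_p)$ fails. Take $R$ and $b\in R_*G$ from
Lemma~\ref{lem:nonnilpotent}, where $R$ carries an $\EE_1$-ring structure. Let
$X$ be the telescope of right multiplication by $b$ on the left module
$R\otimes\Sph[G]$. Then $X\neq0$, since $b$ is not nilpotent. As $p$ kills
$\pi_*X$, also $X/p\neq0$. But $X_{hG}$ is the telescope of multiplication on
$R$ by the augmentation of $b$, which is zero. So $(d_p)$ fails.

Finally, $(d)$ implies $(d_p)$, and hence $(a_p)$, for every $p$. Together these
give $(a)$.
\end{proof}

\section{Connective Bousfield classes}

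We now keep track of connectivity, and prove Theorems~\ref{thm:groups},
\ref{thm:finite} and~\ref{thm:steinberg}.

Let $\Sp_{<0}$ denote the spectra whose homotopy is concentrated in negative
degrees. Call a spectrum $E$ \emph{$X$-null} if $\map(X,E)\in\Sp_{<0}$. Such an
$E$ is null for every object of $\cl X$. By the small object argument, every
spectrum $W$ sits in a cofiber sequence
\begin{equation}\label{eq:null}
W'\to W\to W''\qquad\text{with $W'\in\cl X$ and $W''$ an $X$-null spectrum.}
\end{equation}
In particular, $W\in\cl X$ if and only if every $X$-null spectrum is $W$-null;
see \cite[Lemma 2.3]{Lev25}.

\begin{lemma}\label{lem:truncate}
Let $G$ be a compact Lie group, and let $Y\in\Sp^{BG}$ satisfy
$Y^{hG}\in\Sp_{<0}$. Then there is a map $D\to Y$ in $\Sp^{BG}$ with
$D^u\in\Sp_{<0}$ that induces an equivalence on homotopy fixed points.
\end{lemma}

\begin{proof}
Put $Y_0=Y$. Given $Y_i$, let $T_i=Y_i^{hG}$, and let $Y_{i+1}$ be the cofiber
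of the counit $T_i\to Y_i$, where $T_i$ has the trivial action. On homotopy
fixed points, the counit gives a retraction of the unit
$T_i\to\map(\Sph[BG],T_i)$. It follows that $T_i\to T_{i+1}$ is null, and that
\[
T_{i+1}\simeq\Sigma\map(\Sigma^\infty BG,T_i).
\]
Since $\Sigma^\infty BG$ is $1$-connective, induction gives $T_i\in\Sp_{<0}$ for
all $i$.

Let $D_i=\fib(Y\to Y_i)$ and $D=\colim_iD_i$. The cofiber of $D_i\to D_{i+1}$ is
$T_i$, so the underlying spectra of all the $D_i$ and of $D$ lie in $\Sp_{<0}$.
The space $BG$ has a CW model with finite skeleta. Hence $(-)^{hG}$ preserves
filtered colimits of uniformly bounded above objects, and
\[
D^{hG}\simeq\colim_i\fib(Y^{hG}\to T_i)\simeq Y^{hG}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Clearly $(c)\Rightarrow(d)$ and $(c_p)\Rightarrow(d_p)$. By
Propositions~\ref{prop:ab} and~\ref{prop:da}, it remains to prove
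$(b)\Rightarrow(c)$ and $(b_p)\Rightarrow(c_p)$.

We always have $Z_{hG}\in\cl Z$, since homotopy orbits are a colimit. For the
other inclusion, let $E$ be $Z_{hG}$-null and put $Y=\map(Z,E)\in\Sp^{BG}$. We
must show that $Y^u\in\Sp_{<0}$. Since $Y^{hG}=\map(Z_{hG},E)$ lies in
$\Sp_{<0}$, Lemma~\ref{lem:truncate} provides a map $D\to Y$ whose cofiber $C$
has $C^{hG}=0$. If $(b)$ holds, then $C=0$ and we are done.

If $(b_p)$ holds and $Z=X/p$, then $C/p=0$. So $Y/p\simeq D/p$ has no homotopy
in positive degrees, and $p$ acts injectively on $\pi_iY$ for $i\geq0$. These
groups are killed by $p^2$, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The spectrum $F$ underlies the left Kan extension of $Z$ along $BG\to BU(n)$. It
is the colimit of a diagram of finite spectra indexed by the closed manifold
$U(n)/G$, so it is finite. Since $F_{hU(n)}\simeq Z_{hG}$, the result is
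Theorem~\ref{thm:groups}$(c)$ for $U(n)$.
\end{proof}

Here is an application to a spectrum $Z$ that need not be finite.

\begin{corollary}
The Thom spectrum $B^\xi$ of a rank $n$ complex vector bundle $\xi$ over any
nonempty space $B$ satisfies $\cl{B^\xi}=\cl{\Sigma^{2n}\Sph}$.
\end{corollary}

\begin{proof}
If $M$ is the frame bundle of $\xi$, then
$B^\xi=(\Sph[M]\otimes S^V)_{hU(n)}$. So $\cl{B^\xi}=\cl{\Sigma^{2n}\Sph[M]}$,
and $\Sph[M]$ is connective and has $\Sph$ as a retract.
\end{proof}

To make Theorem~\ref{thm:finite} explicit, we need the classes of finite
spectra. The following description is essentially due to Bousfield
\cite{Bou94,Bou96}. We include a proof.

\begin{lemma}\label{lem:finiteclass}
Let $F$ be a finite spectrum of type $k$ with $F[1/p]=0$, whose lowest nonzero
homotopy group is in degree $d$. Then $\cl F$ consists of the $d$-connective
spectra $W$ with $L^f_{k-1}W=0$.
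\end{lemma}

\begin{proof}
The class of such $W$ contains $F$ and is closed under colimits and extensions.
This gives one inclusion.

For the other, suppose first that $W$ is finite. The spectra with some
suspension in $\cl F$ form a thick subcategory. So $\Sigma^mW\in\cl F$ for some
$m\geq1$ by the thick subcategory theorem \cite{HS98}, and hence
$W\otimes\tau_{\geq m}\Sph\in\cl F$. The spectrum $W\otimes\tau_{<m}\Sph$ is a
finite extension of spectra $\Sigma^i\FF_p$ with $i\geq d$. These lie in
$\cl F$, because $\Sigma^d\FF_p$ is a retract of $F\otimes\FF_p$. Thus
$W\in\cl F$.

For general $W$, form \eqref{eq:null} with $X=F$. Then $W''$ is $d$-connective
and $L^f_{k-1}W''=0$. So $W''$ is a filtered colimit of finite $p$-power torsion
spectra of type at least $k$. A map from $\Sigma^j\Sph$ to such a finite
spectrum extends over $\Sigma^jM$, for some generalized Moore spectrum $M$ of
type $k$ with bottom cell $\Sph$ \cite[Proposition 4.22]{HSt99}. The same
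therefore holds for a map $\Sigma^j\Sph\to W''$. If $j\geq d$, then
$\Sigma^jM\in\cl F$ by the finite case, so the map is null. Hence $W''=0$.
\end{proof}

\begin{proposition}\label{prop:explicit}
Let $X=Z_{hG}$ be as in Theorem~\ref{thm:finite}, and suppose that $X\neq0$ and
$X[1/p]=0$. Let $d$ be least with $H_d(X;\ZZ)\neq0$. There is a least $k$ with
$K(k)_*X\neq0$, and $k\geq1$. The finite spectrum $F$ of
Theorem~\ref{thm:finite} is $p$-power torsion of type $k$, and $\cl X$ consists
of the $d$-connective spectra $W$ with $L^f_{k-1}W=0$.
\end{proposition}

\begin{proof}
Being $i$-connective is preserved by colimits and extensions, and so is being
acyclic for a given homology theory. Since $\cl X=\cl F$, the spectra $X$ and
$F$ have the same connectivity and are acyclic for the same homology theories.
So $F$ is a nonzero finite spectrum with $F[1/p]=0$. It has some type $k\geq1$,
which is also the least height at which the Morava $K$-theory of $X$ is nonzero.
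Now apply Lemma~\ref{lem:finiteclass}.
\end{proof}

Let $\Pi_m$ be the nerve of the poset of proper nontrivial partitions of
$\{1,\dots,m\}$, and let $\Pi_m^\diamond$ be its unreduced suspension. Let
$\Sigma_m$ act on $S^m$ by permuting coordinates, and define
\[
A_k=(E\Sigma_{p^k})_+\wedge_{\Sigma_{p^k}}(S^{p^k}\wedge\Pi^\diamond_{p^k}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:steinberg}]
By Nakaoka's computation \cite{Nak58} (see also \cite{MP83}), the quotient
$\SP^m/\SP^{m-1}$ is $p$-locally zero unless $m$ is a power of $p$. For $m=p^k$
it is $p$-power torsion, with lowest homology in degree $2p^k-2$. Arone and
Dwyer \cite[Theorem 1.11]{AD01} identify this last quotient with
$\Sigma^\infty A_k$. Thus $L(k)\simeq\Sigma^{-k}\Sigma^\infty A_k$, and
Proposition~\ref{prop:explicit} applies with $d=2p^k-2-k$ and
\[
F=\Sigma^{-k}\Sigma^\infty
\bigl(U(p^k)_+\wedge_{\Sigma_{p^k}}(S^{p^k}\wedge\Pi^\diamond_{p^k})\bigr).
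\]

It remains to identify the type. Welcher \cite{Wel81} proved that
$K(h)_*L(j)=0$ for $h<j$. It is also well known that $K(k)_*L(k)\neq0$, and we
recall an argument. Put $T=\FF_p^{k+1}$. The Steinberg idempotent $e$ of $GL(T)$
splits $L(k+1)\oplus L(k)$ off $\Sph[BT]_{(p)}$ \cite{MP83}. Let $E_k$ be Morava
$E$-theory of height $k$. By \cite[Theorem C]{HKR00}, the representation
$E_k^0(BT)$ of $GL(T)$ becomes the permutation representation on
$\Hom(\FF_p^k,T)$ after extending scalars to a suitable nonzero $\QQ$-algebra.
The set of injective homomorphisms surjects equivariantly onto the set of
complete flags in $T$. So this permutation representation contains the Steinberg
representation, and $e$ acts nontrivially on it. As $E_k$ is $K(k)$-local,
$L(k+1)\oplus L(k)$ is not $K(k)$-acyclic. The first summand is $K(k)$-acyclic,
so the second is not.
\end{proof}

\section{Maps out of infinite loop spaces}

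Write $P_A$ for the nullification of spaces with respect to $A$. The passage
from spectra to spaces follows \cite[Section 3]{Lev25}, and rests on a result of
Bousfield.

\begin{proposition}[{\cite[Proposition 3.1]{Bou96}}]\label{prop:bousfield}
If $A$ is a pointed space and $W\in\cl{\Sigma^\infty A}$, then
$P_A\Omega^\infty W$ is contractible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sullivan}]
The group $\widetilde H_0(A;\ZZ)$ is both free and torsion, so $d\geq1$. Apply
Proposition~\ref{prop:explicit} to $\Sigma^\infty A=(\Sigma^\infty K)_{hG}$. It
shows that $k$ exists, and that $\cl{\Sigma^\infty A}$ consists of the
$d$-connective $L^f_{k-1}$-acyclic spectra.

Put $C=C^f_{k-1}E$. In the cofiber sequence
\[
\tau_{<d}C\to E_{k,d}\to L^f_{k-1}E,
\]
the first term is $\Sigma^\infty A$-null because $\Sigma^\infty A$ is
$d$-connective. The last term is $\Sigma^\infty A$-null because
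$L^f_{k-1}\Sigma^\infty A=0$. So the middle term is $\Sigma^\infty A$-null, and
$\Omega^\infty E_{k,d}$ is $A$-null.

Next we check that $W=\tau_{\geq d}C$ is $L^f_{k-1}$-acyclic. Since $C$ is
acyclic, it suffices to treat $\tau_{<d}C$. This is bounded above with $p$-power
torsion homotopy groups, so it lies in $\Loc(\FF_p)$. And $\FF_p$ is acyclic,
being a retract of a shift of $F\otimes\FF_p$ for a finite spectrum $F$ of type
$k$. Hence $W\in\cl{\Sigma^\infty A}$, and $P_A\Omega^\infty W$ is contractible
by Proposition~\ref{prop:bousfield}.

As $d\geq1$, the map $X=\Omega^\infty E\to X'=\Omega^\infty E_{k,d}$ is
surjective on components. So each of its fibers $X_x$ is equivalent to
$\Omega^\infty W$. For an $A$-null space $Y$ we conclude that
\[
\Map(X,Y)\simeq\lim_{x\in X'}\Map(X_x,Y)\simeq\lim_{x\in X'}Y
\simeq\Map(X',Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:action}]
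The functor $P_A$ preserves finite products. So
$\Omega^\infty E\to\Omega^\infty E_{k,d}$ is also initial among maps of
$\EE_1$-monoids from $\Omega^\infty E$ to an $A$-null monoid. If $Y$ is
$A$-null, then so is the monoid $\Map(Y,Y)$.
\end{proof}

\begin{remark}\label{rem:examples}
Let $G=U(1)$, and let $K$ be the mapping cone of $U(1)\to U(1)/C_p$, based at
the cone point. Then $A\simeq BC_p$ and $k=d=1$. The group $\pi_1E_{1,1}$ is
$\pi_1E$ modulo its $p$-power torsion, and the higher homotopy groups of
$E_{1,1}$ are $\ZZ[1/p]$-modules. So each component of $\Omega^\infty E_{1,1}$
maps to $B((\pi_1E/\mathrm{tors})^\wedge_p)$ by an $\FF_p$-homology equivalence.
Combined with Miller's theorem, this recovers Theorem~\ref{thm:levy}.

For arbitrary $k\geq1$, the proof of Theorem~\ref{thm:steinberg} shows that
Theorem~\ref{thm:sullivan} applies to $A_k$ and gives
$P_{A_k}\Omega^\infty E\simeq\Omega^\infty E_{k,\,2p^k-2}$.
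\end{remark}

\begin{remark}
Inducing from a finite group to a unitary group is how Mitchell first
constructed finite complexes of every type \cite{Mit85}, and Arone \cite{Aro98}
related that construction to partition complexes. Theorem~\ref{thm:finite} shows
that such an induced complex can always be rebuilt from the corresponding
homotopy orbit spectrum.
\end{remark}

\begin{thebibliography}{BCSY22}

\bibitem[Aro98]{Aro98} G. Arone, \emph{Iterates of the suspension map and
Mitchell's finite spectra with $A_k$-free cohomology}, Math. Res. Lett. 5
(1998).

\bibitem[AD01]{AD01} G. Arone and W. Dwyer, \emph{Partition complexes, Tits
buildings and symmetric products}, Proc. London Math. Soc. 82 (2001).

\bibitem[BCSY22]{BCSY22} T. Barthel, S. Carmeli, T. Schlank and L. Yanovski,
\emph{The chromatic Fourier transform}, arXiv:2210.12822.

\bibitem[Bor53]{Bor53} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es
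principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math.
57 (1953).

\bibitem[Bou94]{Bou94} A. K. Bousfield, \emph{Localization and periodicity in
unstable homotopy theory}, J. Amer. Math. Soc. 7 (1994).

\bibitem[Bou96]{Bou96} A. K. Bousfield, \emph{Unstable localization and
periodicity}, in Algebraic topology: new trends in localization and periodicity,
Progr. Math. 136, Birkh\"auser, 1996.

\bibitem[DHS88]{DHS88} E. Devinatz, M. Hopkins and J. Smith, \emph{Nilpotence
and stable homotopy theory I}, Ann. of Math. 128 (1988).

\bibitem[HKR00]{HKR00} M. Hopkins, N. Kuhn and D. Ravenel, \emph{Generalized
group characters and complex oriented cohomology theories}, J. Amer. Math. Soc.
13 (2000).

\bibitem[HS98]{HS98} M. Hopkins and J. Smith, \emph{Nilpotence and stable
homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem[HSt99]{HSt99} M. Hovey and N. Strickland, \emph{Morava $K$-theories and
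localisation}, Mem. Amer. Math. Soc. 139 (1999), no. 666.

\bibitem[JW85]{JW85} D. C. Johnson and W. S. Wilson, \emph{The Brown--Peterson
homology of elementary $p$-groups}, Amer. J. Math. 107 (1985).

\bibitem[Lev25]{Lev25} I. Levy, \emph{The spectral Sullivan conjecture},
arXiv:2510.00262.

\bibitem[LMN26]{LMN26} S. Linskens, L. Meier and F. Neugebauer,
\emph{Classifying equivariant cohomology theories via spectral algebraic
geometry}, arXiv:2612.04143.

\bibitem[Mah79]{Mah79} M. Mahowald, \emph{Ring spectra which are Thom
complexes}, Duke Math. J. 46 (1979).

\bibitem[MNN17]{MNN17} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and
descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Mil84]{Mil84} H. Miller, \emph{The Sullivan conjecture on maps from
classifying spaces}, Ann. of Math. 120 (1984).

\bibitem[MT91]{MT91} M. Mimura and H. Toda, \emph{Topology of Lie groups, I and
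II}, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.

\bibitem[Mit85]{Mit85} S. Mitchell, \emph{Finite complexes with $A(n)$-free
cohomology}, Topology 24 (1985).

\bibitem[MP83]{MP83} S. Mitchell and S. Priddy, \emph{Stable splittings derived
from the Steinberg module}, Topology 22 (1983).

\bibitem[Nak58]{Nak58} M. Nakaoka, \emph{Cohomology mod $p$ of symmetric
products of spheres}, J. Inst. Polytech. Osaka City Univ. Ser. A 9 (1958).

\bibitem[Qui71]{Qui71} D. Quillen, \emph{The Adams conjecture}, Topology 10
(1971).

\bibitem[RW80]{RW80} D. Ravenel and W. S. Wilson, \emph{The Morava $K$-theories
of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math.
102 (1980).

\bibitem[Wel81]{Wel81} P. Welcher, \emph{Symmetric fiber spectra and
$K(n)$-homology acyclicity}, Indiana Univ. Math. J. 30 (1981).

\bibitem[Wil75]{Wil75} W. S. Wilson, \emph{The $\Omega$-spectrum for
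Brown--Peterson cohomology II}, Amer. J. Math. 97 (1975).

\bibitem[Yag93]{Yag93} N. Yagita, \emph{Homotopy nilpotency for simply connected
Lie groups}, Bull. London Math. Soc. 25 (1993).

\end{thebibliography}
\end{document}
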